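# Parity Objectives in Stochastic BPA Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study infinite-state stochastic games generated by stateless pushdown automata (equivalently, 1-exit recursive state machines) with parity objectives, where the priority of a configuration is a regular property of the stack. We prove that the configurations won almost surely, won with positive probability, or having value 1 form effectively regular sets. For every fixed number of priorities, these sets are computable in polynomial space. We also prove that the value is computable: for every $\varepsilon>0$ one can construct a finite automaton that outputs the value of each configuration up to $\varepsilon$. The results hold for any number of priorities, although winning may require infinite memory.

## 1. Introduction

A stochastic game is played on a countable graph whose vertices are divided among two players, $\Box$ and $\Diamond$, and chance. A *parity objective* assigns one of finitely many priorities to each vertex, and $\Box$ wins if the greatest priority seen infinitely often is even. Reachability, safety, Büchi and co-Büchi objectives are special cases. The *qualitative* problems ask whether $\Box$ can win with probability 1, with positive probability, or with probability arbitrarily close to 1. The *quantitative* problem is to compute the value. For finite games, all of these are solved with the help of memoryless optimal strategies [7].

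Games generated by pushdown automata model programs with recursion. Without chance, pushdown parity games are decidable [18]. With chance, Etessami and Yannakakis [11] showed that even the qualitative termination problem is undecidable and that the value cannot be approximated. They also showed that *stateless* pushdown automata, known as BPA, behave much better. For termination in BPA games, values satisfy a finite system of polynomial min-max equations, and the qualitative problem is in $\mathbf{NP}\cap\mathbf{coNP}$. On the other hand, objectives given by an automaton that reads the *history* of a play are undecidable already for BPA with one player [11]. This leaves objectives defined by regular properties of the *configurations*.

Almost-sure and positive reachability were solved for BPA with one player in [2], and for BPA games by Brázdil, Brožek, Kučera and Obdržálek [3]. The latter paper asks whether value 1 is decidable for reachability, and what can be done about quantitative questions; the first question is restated for one player in [10]. To our knowledge, qualitative Büchi objectives are also treated in Brožek's thesis [4], and we claim no novelty for almost-sure Büchi objectives. We know of no earlier algorithm for general parity objectives in this model, even with one player.

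**Our contribution:** We solve the qualitative and the approximation problems for stochastic BPA games with arbitrary parity objectives.

- The configurations of value 1, and those of value 0, form effectively regular sets (Theorem 5.7).
- So do the almost-sure and the positive winning regions of both players (Theorem 5.8).
- The value can be approximated to any precision, uniformly over all configurations, by a computable finite automaton (Theorem 6.1).

The qualitative algorithms need polynomial space for every fixed number of priorities. In particular, the value-1 question of [3] has a positive answer.

Parity brings difficulties that reachability does not have. A player may have to hide a bad priority under longer and longer stacks, so the regular strategies of [3] no longer suffice (Example 4.4). Both players can do this, at different priorities, and the symbols used for hiding may be useful only because the whole scheme succeeds. We handle this by finite *certificates* whose validity reduces to games with fewer priorities. The reduction involves a threshold on the height of a protective stack segment. In Section 3 we bound this threshold, using a result on arbitrary countable games. Certificates turn out to exist at every level of the value, not only at level 1, and this yields the approximation algorithm.

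Several ingredients have predecessors. Restarting strategies come from [12, 15]. Non-removable copies of stack symbols, and the shape of the almost-sure region, come from [3]. Section 3 builds on the fixed-point treatment of limit-sure winning in [9], and its one-state local games resemble those of [1]. Improving lower bounds by solving qualitative games is an established method for finite games [8, 17].

The longer proofs of Section 5 are collected in Section 7.

## 2. Basic Definitions

A *stochastic game* is a countable, finitely branching directed graph. Each vertex is either *terminal* or belongs to $\Box$, to $\Diamond$, or to chance ($\bigcirc$). A chance vertex carries a positive distribution on its successors. A terminal is *winning* or *losing*, and a play stops there. The words "win" and "loss" refer to $\Box$ unless a player is named. Strategies may be randomized and history-dependent.

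Under a *parity objective*, an infinite play is won iff the greatest priority occurring infinitely often is even. For every bounded Borel payoff, each vertex has a value $\sup_\sigma\inf_\pi=\inf_\pi\sup_\sigma$ of the expected payoff [16]. We write $\mathit{val}$ for the value of the winning probability. The *dual* game exchanges the players, exchanges winning and losing terminals, and adds 1 to all priorities. Its value is $1-\mathit{val}$.

The *almost-sure region* of a player consists of the vertices where one strategy wins with probability 1 against every strategy of the opponent. The *positive region* is defined likewise with probability ${>}0$. By [15, Theorem 2], for Borel objectives in countable games, the positive region of one player is the complement of the almost-sure region of the other.

Fix a strategy of one player. The *guarantee* $y(h)$ after a history $h$ is the infimum, over the opponent's strategies, of the conditional probability that this player wins. Whatever the opponent does, $y$ is a submartingale. It is at most the actual conditional winning probability. So by Lévy's zero-one law, *almost every play along which $y$ does not tend to 0 is won by this player.*

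**Lemma 2.1** (cf. [12, 15]). *If all vertices of a parity game have value at least $c>0$, then $\Box$ wins almost surely from every vertex.*

*Proof.* Play a strategy with guarantee at least $c/2$. Whenever the guarantee falls below $c/4$, start such a strategy afresh. Each strategy is abandoned with probability at most $(1-c/2)/(1-c/4)<1$. Hence almost surely there is a last one, and its guarantee does not tend to 0. ∎

## 3. Stochastic Parity Games with a Bounded Counter

Consider a stochastic game with priorities in $\{1,\dots,D\}$, where $D$ is even, and a finite set $H$ of vertices called *hubs*. Each hub is an *increment* hub, a *reset* hub, or *plain*. A counter starts at 0. At later visits to hubs, it grows by 1 at an increment hub and is set to 0 at a reset hub. Let $\mathit{Par}_M$ be the objective of winning while the counter never exceeds $M$.

**Theorem 3.1.** *If a hub has value 1 for $\mathit{Par}_M$ for some $M$, then it has value 1 for $\mathit{Par}_{M_0}$, where $M_0=|H|\cdot D\cdot(D+4)!$.*

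The part of the game between hubs is arbitrary and may be infinite. We first show that its effect is described by a monotone operator on a finite lattice.

A *round game* consists of a finite set $Q$, priorities $c:Q\to\{1,\dots,D\}$, and, for each $q\in Q$, a stochastic game called the *round of $q$*. A play of a round either *exits* to some $q'\in Q$ after finitely many steps, and then the round of $q'$ begins, or it never exits and has a winner given by a Borel condition. A play with infinitely many rounds is judged by the parity condition on $c$.

For $e:Q\to\{1,\dots,D\}\cup\{\dagger\}$, the *local game* $L(q,e)$ repeats the round of $q$ only. An exit to $q'$ loses if $e(q')=\dagger$. Otherwise it shows priority $e(q')$ and the round of $q$ starts again.

Let $Z=(Z_1,\dots,Z_D)$ be a tuple of subsets of $Q$. We say that $q'$ *triggers* an odd level $i$ if $q'\in Z_i$, and an even level $i$ if $q'\notin Z_i$. Put $e_Z(q')=\dagger$ if $q'$ triggers $D$. Otherwise, let $e_Z(q')$ be the maximum of $c(q')$ and all $i+1$ such that $q'$ triggers $i$. Define
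$$\Phi(Z)=\{q\mid L(q,e_Z)\text{ has value }1\}.$$
Enlarging a set $Z_i$ can only add an even number to these maxima, or remove an odd number or $\dagger$. So $\Phi$ is monotone.

**Lemma 3.2.** *The elements of $Q$ with value 1 are exactly those of*
$$W=\nu Z_D\,\mu Z_{D-1}\cdots\nu Z_2\,\mu Z_1.\,\Phi(Z).$$

*Proof.* To each $q\in W$ we assign a tuple $Z^q$ with $q\in\Phi(Z^q)$ by unfolding the fixed points. Put $Z^q_D=W$. Let $i$ be odd, and suppose that $Z^q_D,\dots,Z^q_{i+1}$ have been chosen. Then $Z^q_{i+1}$ contains $q$ and is the union of the approximants $\emptyset=A_0\subseteq A_1\subseteq\cdots$ of the least fixed point at level $i$. The *rank* of $q$ at this level is the least $n$ with $q\in A_n$. Put $Z^q_i=A_{n-1}$ and, if $i>1$, $Z^q_{i-1}=A_n$. Write $e_q$ for $e_{Z^q}$.

*Claim.* Let $I\subseteq W$ carry a nonempty, strongly connected edge relation. Suppose that for each $q\in I$, the maximum of $e_q$ over the successors of $q$ is even. Then $\max c(I)$ is even.

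For $i=D-1,D-3,\dots,1$ we maintain the following invariant: all $q\in I$ have the same sets $Z^q_D,\dots,Z^q_{i+1}$, no element of $I$ triggers a level above $i$, and $c\le i+1$ on $I$.

If $c$ attains $i+1$ on $I$, we are done. Otherwise, let $I'$ consist of the elements of $I$ of least rank at level $i$, and let $q\in I'$. No element of $I$ lies in $Z^q_i$, so $e_q\le i$ on $I$. By evenness, $e_q\le i-1$ on the successors of $q$. For $i=1$ this is impossible. For $i>1$, these successors have priority at most $i-1$ and lie in $Z^q_{i-1}$, hence in $I'$. Strong connectivity gives $I'=I$, and the invariant holds for $i-2$. This proves the claim.

*Elements of $W$ have value 1.* For each $q\in W$, player $\Box$ takes an $\varepsilon$-optimal strategy in $L(q,e_q)$ and applies it to the subsequence of rounds that start in $q$. On this subsequence, $\Diamond$ behaves like a mixed strategy of the local game; if $q$ is eventually abandoned, extend the local play arbitrarily. So with probability at least $1-|Q|\varepsilon$, all local plays are won.

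In that event the play stays in $W$, and a last round, if there is one, is won. If there is no last round, apply the claim to the elements and exits that occur infinitely often.

*Other elements have value less than 1.* Let $Q=Y_0\supseteq Y_1\supseteq\cdots$ be the approximants of the outermost fixed point. Assume inductively that all elements outside $Y_n$ have value at most $1-\gamma$, where $\gamma>0$. Let $q_0\in Y_n\setminus Y_{n+1}$.

Modify the game as follows. An exit that leaves $Y_n$ is a loss. An exit into $Y_{n+1}$ *restarts* the game in $q_0$, and infinitely many restarts are a win. If $q_0$ had value 1 originally, it would have value 1 in the modified game: after the $j$-th restart, play $\varepsilon2^{-j}$-optimally. We show that $\Diamond$ can win the modified game with probability bounded away from 0.

Fix $Z_D=Y_n$. Then $Q\setminus Y_{n+1}$ is the dual nested fixed point, in the variables $Q\setminus Z_{D-1},\dots,Q\setminus Z_1$. Unfolding it as above gives, for each $q\in Y_n\setminus Y_{n+1}$, a tuple $Z^q$ with $Z^q_{D-1}=Y_{n+1}$ and $q\notin\Phi(Z^q)$. So $\Diamond$ has a strategy in $L(q,e_q)$ with a positive guarantee. He applies it to the rounds that start in $q$.

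Each step changes only one of the local guarantees, so their product is a submartingale. Hence, with probability bounded away from 0, none of them tends to 0. On almost all such plays, $\Diamond$ wins every local play that is played to completion.

If such a play leaves $Y_n$ or has a last round, he wins it. Otherwise, at each $q$ visited infinitely often, the greatest value of $e_q$ occurring infinitely often is odd. An exit into $Y_{n+1}$ has $e_q=D$, so there are only finitely many restarts. The claim, with the parities exchanged and starting from level $D-2$, now shows that the greatest recurring priority is odd. (If that induction reaches level 0, all recurring priorities equal 1.) ∎

*Proof of Theorem 3.1.* Cut the plays at the hubs. This gives a round game on $Q=H\times\{1,\dots,D\}$, where the second component is the greatest priority seen in the preceding round. Let $\Phi$ be its operator.

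A nested fixed point of a monotone operator is the winning region of its *fixpoint game* (see, e.g., [14]). In this finite parity game $\mathcal F$, at position $q$ player $\Box$ chooses $Z$ with $q\in\Phi(Z)$. Then $\Diamond$ chooses $i$ and $q'\in Z_i$, and priority $i$ is shown. A player who cannot move loses.

The objective $\mathit{Par}_M$ gives a round game on $Q\times\{0,\dots,M\}$, in which an overflowing exit loses. Its round at $(q,j)$ is the round of $q$ with relabeled exits. So its fixpoint game is $\mathcal F$ with the counter attached, where $\Box$ must choose sets without overflowing elements. By Lemma 3.2, a hub has value 1 for $\mathit{Par}_M$ iff $\Box$ can win $\mathcal F$ from it while keeping the counter at most $M$.

If she can do so for some $M$, she also wins $\mathcal F$ for the objective "parity holds, and infinitely many increments imply infinitely many resets". This is a Muller objective with $D+3$ colors, so she has a winning strategy with at most $(D+4)!$ memory states [13]. Under this strategy, no pair of an increment position and a memory state repeats without a reset in between, for otherwise $\Diamond$ could repeat the cycle forever. Thus the counter stays at most $|Q|(D+4)!=M_0$. ∎

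## 4. Stochastic BPA Parity Games

**Definition 4.1.** A *stochastic BPA parity game* $\Delta$ has a finite alphabet $\Gamma$. Each symbol $X$ is of one of four kinds:

- a winning or losing *terminal*;
- a *pop* symbol, with the rule $X\to\epsilon$, where $\epsilon$ is the empty word;
- a *push* symbol, with one rule $X\to YZ$;
- a *choice* symbol of $\Box$, $\Diamond$ or $\bigcirc$, with a nonempty set of rules $X\to Y$. For $\bigcirc$, the rules have positive rational probabilities summing to 1.

Every nonterminal has a priority. We assume that $\Gamma$ contains a winning terminal $\top$ and a losing terminal $\bot$.

A *configuration* is a word ending with a terminal. Its leftmost symbol is the *top*. The top determines the owner and the priority, and is rewritten by the rules. The play stops when the top is a terminal. General BPA games are brought to this form by adding auxiliary symbols of least priority and a terminal at the bottom of the stack.

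The game has *index* $k$ if its priorities lie in $\{d-k+1,\dots,d\}$ for an even number $d$, which need not occur itself. Index 0 means that all symbols are terminals. If priority $d$ does not occur, then the dual game has index $k-1$.

We often *annotate* a game by a deterministic finite automaton that reads the stack bottom-up, as in [3]. Write $pX$ for the state reached from $p$ on $X$. The new symbols are pairs $(X,p)$, where $p$ is the state reached on the stack below $X$. A push rule becomes $(X,p)\to(Y,pZ)(Z,p)$, and choice rules keep $p$. Nonterminals are paired only with states that are reached on configurations. We identify a configuration with its annotation.

Annotation reduces regular priority functions to Definition 4.1. It also lets us stop the play in a regular set, by declaring some pairs to be terminals. For a regular set $R$, let $\Delta_R$ be the game in which reaching $R$ wins immediately. It has the same index as $\Delta$.

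For $\alpha\in\Gamma^*$ and $t\in[0,1]$, let $f_\alpha(t)$ be the value of the game started in $\alpha$ when a win pays 1, a loss pays 0, and emptying the stack pays $t$.

**Lemma 4.2.** *Each $f_\alpha$ is nondecreasing and 1-Lipschitz, and $f_{\alpha\beta}=f_\alpha\circ f_\beta$. For a pop symbol, $f_X(t)=t$. For a push symbol, $f_X=f_Y\circ f_Z$. For a choice symbol, $f_X$ is the maximum, minimum or weighted average of the functions of its successors. If $\beta$ is a configuration, then $\mathit{val}(\alpha\beta)=f_\alpha(\mathit{val}(\beta))$.*

*Proof.* The payoff of each play is nondecreasing and 1-Lipschitz in $t$. The parity condition ignores finite prefixes. So either player can concatenate nearly optimal strategies, after the first move or at the moment when $\beta$ is exposed. ∎

In particular, $f_X(t)-t$ is nonincreasing, and the fixed points of $f_X$ form an interval. We call a symbol $X$

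- *safe* if $f_X(1)=1$;
- *progressive* if $f_X(t)>t$ for all $t<1$;
- *sure* if $f_X(0)=1$.

Sure symbols are progressive, and progressive symbols are safe. We call $X$ *$\Diamond$-progressive* if it is progressive in the dual game, that is, if $f_X(t)<t$ for all $t>0$.

**Lemma 4.3.** *If $f_X(t)=1$ for some $t<1$, then $X$ is sure. A configuration has value 1 iff it lies in $\mathit{Safe}^*\,\mathit{Sure}\,\Gamma^*$.*

*Proof.* A strategy that secures $1-\varepsilon$ for the payoff $t$ empties the stack with probability at most $\varepsilon/(1-t)$. This gives the first statement. The second follows from Lemma 4.2 by induction on the length. ∎

**Example 4.4.** Consider the rules
$$S\to AF,\qquad A\to AB\mid\epsilon,\qquad B\to\epsilon\mid G,\qquad G\to S,\qquad F\to S.$$
Here $A$ belongs to $\Box$, and $B$ is a fair coin. The priority of $G$ is 2, that of $F$ is 3, and all others are 1. Player $\Box$ wins almost surely by pushing $i$ copies of $B$ after the $i$-th visit to $S$, since $F$ is then exposed with probability $2^{-i}$.

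Now take a strategy determined by a finite automaton reading the stack. After each visit to $S$, with probability bounded away from 0, it either pushes forever or exposes $F$. So it loses almost surely.

If $F$ is replaced by $\bot$, then $S$ is still sure, although no strategy wins almost surely. The argument is circular: $S$ is sure because $B$ is progressive, and $B$ is progressive because $S$ is sure. If $G$ had priority 1, both statements would be false.

## 5. Computing the Qualitative Regions

Fix a game $\Delta$ of index $k$ with top priority $d$. The weight of a symbol, defined next, is a claimed bound on the probability of popping it when $\Box$ takes only a negligible risk of losing.

**Definition 5.1.** A *weighting* is a map $q:\Gamma\to[0,1]\cup\{\infty\}$ that is 0 on winning terminals and $\infty$ on losing terminals, and satisfies:

- $q(X)\ge1$ for a pop symbol;
- $q(X)\ge q(Y)q(Z)$ for $X\to YZ$, where $0\cdot\infty=0$ and $\infty\cdot0=\infty$;
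- for a choice symbol of $\Box$, $\Diamond$ or $\bigcirc$, the weight $q(X)$ is at least the minimum, maximum or weighted average, respectively, of the weights of its successors.

A symbol is an *anchor* if $q(X)=0$, a *shield* if $0<q(X)<1$, *neutral* if $q(X)=1$, and a *pit* if $q(X)=\infty$.

Read a configuration from the top down to the first anchor or pit. If it is an anchor, the configuration has *depth* $\infty$ and *risk* 0. If it is a pit, the depth is the number of shields above it, and the risk is the product of their weights. Throughout, $\rho\in(0,1)$ is an upper bound on the weights of shields. Thus $\mathit{risk}\le\rho^{\mathit{depth}}$.

Until a pit is on top, the risk is a supermartingale, provided that $\Box$ never moves to a successor of greater weight. This alone says nothing about priorities, so we add two tests.

**Definition 5.2.** The game $E_q$ is obtained by removing the pits, declaring all anchors and all symbols of priority $d$ to be winning terminals, and changing each remaining symbol $X$ as follows.

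- If $X$ is a choice symbol of $\Box$, delete its rules $X\to Y$ with $q(Y)>q(X)$. In all remaining choice rules, whoever owns them, replace $Y$ by $\top$ if $q(Y)\ne q(X)$.
- If $X\to YZ$ and $q(Y)=1$, replace $Z$ by $\top$ if $q(Z)\ne q(X)$.
- If $X\to YZ$ and $q(Y)<1$, keep the rule when $q(Y)=q(X)$ and $q(Z)=1$. Otherwise call $X$ *special* and declare it a winning terminal.

For $M\ge1$, the game $G_M$ is $\Delta$ stopped with a loss at any configuration of depth less than $M$, and with a win at any other configuration of priority $d$. Its symbols are pairs $(X,j)$, where $j$ is the depth of the stack below $X$, truncated at $M$. We write $\mathit{val}_M$ and $f^M_{X,j}$ for its values and functions.

Neither game contains priority $d$, so for $k\ge1$ their duals have index $k-1$.

**Definition 5.3.** A weighting is a *certificate* if

- **(C1)** no symbol of $E_q$ is $\Diamond$-progressive;
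- **(C2)** for every $M\ge1$, we have $f^M_{X,M}(0)>0$ for all shields $X$, and $f^M_{X,0}(0)>0$ for all anchors $X$.

Condition (C1) says that $\Box$ need not lose while she holds the risk constant. It rejects, for example, the weights $q(X)=1/2$, $q(Y)=1$ for the rules $X\to X\mid Y$ and $Y\to\epsilon$, where $X$ belongs to $\Box$ and the priorities of $X,Y$ are $1,2$. Condition (C2) says that she can make progress towards the top priority at any prescribed depth. It rejects the circular argument of Example 4.4 when $G$ has priority 1.

The next three propositions are proved in Section 7.

**Proposition 5.4 (Soundness).** *For every certificate and every configuration, $\mathit{val}(\alpha)\ge1-\mathit{risk}(\alpha)$.*

**Proposition 5.5 (Completeness at every level).** *Let $v\in(0,1]$, and let $a>0$ be sufficiently small, depending on $\Delta$ and $v$. Let $R$ be a regular set that, for some $b>0$, contains*

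1. *every configuration of value greater than $v+a$;*
2. *every chance configuration of value greater than $v-b$ that has a successor of value greater than $v+a$.*

*Then $\Delta_R$ has a certificate such that, for every $m\in\mathbb N$,*
$$\sup\{\mathit{val}(\alpha)\mid \mathit{depth}(\alpha)\le m\}<v,$$
*where $\alpha$ ranges over the configurations of $\Delta$ and $\mathit{val}$ is the value in $\Delta$. For $v=1$ and $R=\emptyset$, this certificate gives finite weight to all safe symbols, weight less than 1 to all progressive symbols, and weight 0 to all sure symbols.*

**Proposition 5.6.** *A weighting satisfies (C2) for all $M$ iff it satisfies (C2) for*
$$M^*=2+(2|\Gamma|+1)(k+1)(k+5)!.$$

**Theorem 5.7.** *The safe, progressive and sure symbols are computable. Hence the configurations of value 1, and those of value 0, form effectively regular sets. The computation needs polynomial space for every fixed number of priorities, and doubly exponential space in general.*

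*Proof.* Apply Proposition 5.4 to $X\top$, $X^n\bot$ and $X\bot$. It shows that, in any certificate, a symbol of finite weight is safe, a symbol of weight less than 1 is progressive, and an anchor is sure. By Proposition 5.5, one certificate attains all three sets exactly. So it suffices to search through the certificates.

The *pattern* of a weighting is the weak order of its weights together with $0$, $1$ and $\infty$. There are finitely many patterns, and $E_q$ and $G_M$ depend only on the pattern. Whether a pattern is realized by a weighting is an existential sentence over the reals, decidable in polynomial space [6].

We recurse on the index; index 0 is trivial. To test (C1), compute the progressive symbols of the dual of $E_q$. To test (C2), compute the safe symbols of the dual of $G_{M^*}$: a symbol has $f(0)>0$ iff it is not safe in the dual.

Patterns can be enumerated in polynomial space. The recursion has depth $k$, and each call turns size $n$ into size at most $2^{O(k\log k)}n^2$. This gives the space bounds. Lemma 4.3 and duality give the two regular sets. ∎

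**Theorem 5.8.** *The almost-sure and positive regions of both players are effectively regular, within the same space bounds.*

*Proof.* By duality and [15], it suffices to compute the almost-sure region $A$ of $\Box$. For $S\subseteq B\subseteq\Gamma$, let $C(B,S)$ be the set of configurations in $B^*S\Gamma^*$. Put $B_*=\{X\mid X\top\in A\}$ and $S_*=\{X\mid X\bot\in A\}$.

We first note that $A\subseteq C(B_*,S_*)$. Let $\sigma$ win almost surely from $X\beta$. Then $X\in B_*$. If $\beta$ can be exposed with positive probability under $\sigma$, then $\beta\in A$. Otherwise $X\in S_*$. The inclusion follows by induction on the length.

Start with $B=S=\Gamma$ and repeat the following step. Let $\Delta'$ be the game in which leaving $C=C(B,S)$ loses. Replace $B$ and $S$ by the sets of those $X$ for which $X\top$ and $X\bot$, respectively, have value 1 in $\Delta'$. These sets are computable by Theorem 5.7. They can only shrink, so they stabilize after $O(|\Gamma|)$ steps. An almost-surely winning strategy never leaves $A$. Hence $B_*\subseteq B$, $S_*\subseteq S$ and $A\subseteq C$ throughout.

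At the end $\bot\notin B$, and every $X\beta\in C$ has value 1 in $\Delta'$, by induction on the length. If $X\in S$, use the strategies for $X\bot$; they apply because $\gamma\bot\in C$ implies $\gamma\beta\in C$. Otherwise $X\in B$ and $\beta\in C$. Then use the strategies for $X\top$, followed by those for $\beta$; they apply because $\gamma\top\in C$ implies $\gamma\beta\in C$.

So only moves of $\Box$ can leave $C$. After deleting these moves, all values on $C$ are still 1. Lemma 2.1 gives $C\subseteq A$. ∎

## 6. Computing the Values

A *regular function* maps configurations to rationals in $[0,1]$ and is computed by a finite automaton with outputs on its states.

**Theorem 6.1.** *Given a stochastic BPA parity game and a rational $\varepsilon>0$, one can compute regular functions $\ell\le\mathit{val}\le u$ with $u-\ell\le\varepsilon$ on all configurations.*

*Proof.* Let $\mathcal L$ be the least family of regular functions that contains 0 and is closed under the following operations.

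1. Take the pointwise maximum of two functions.
2. From $\ell$, form $\ell^\circ$. At chance configurations it is the average of $\ell$ over the successors, and elsewhere it equals $\ell$.
3. Take $\ell$, a rational $r\in(0,1]$, and $R=\{\alpha\mid\ell(\alpha)\ge r\}$. Take a certificate of $\Delta_R$ whose shield weights are at most a rational $\rho<1$, and $m\in\mathbb N$. Form the function that equals $r(1-\rho^m)$ at depth at least $m$, and 0 elsewhere.

Every $\ell\in\mathcal L$ satisfies $\ell\le\mathit{val}$. For the third operation this follows from Proposition 5.4, since $\mathit{val}$ is at least $r$ times the value in $\Delta_R$. The family is effectively enumerable, because the third operation depends only on a pattern and on $\rho$, and its premise is decidable as in Theorem 5.7.

We prove that $\mathcal L$ approximates $\mathit{val}$ uniformly. This suffices. Enumerate lower bounds for the game and for its dual, the latter giving upper bounds $u$, until the decidable condition $u-\ell\le\varepsilon$ holds.

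Put $\psi(0)=0$ and, for $w>0$,
$$\psi(w)=\sup_{w'<w}\ \sup_{\ell\in\mathcal L}\ \inf\{\ell(\alpha)\mid\mathit{val}(\alpha)\ge w'\}.$$
This function is nondecreasing and left-continuous. Taking the maximum of functions chosen for the points of a fine grid gives the following.

$(*)$ If $\varphi\le\psi$ is continuous and increasing, then for each $\eta>0$ some $\ell\in\mathcal L$ satisfies $\ell\ge\varphi\circ\mathit{val}-\eta$.

So it remains to show that $\psi(w)\ge w$ for all $w$. Suppose that $\psi(w_0)<w_0$, and choose $0<\gamma<w_0-\psi(w_0)$. The function $w+\gamma w^2-\psi(w)$ is upper semicontinuous. Hence it attains its maximum $K>\gamma$ at some $v>0$. Put $\varphi(w)=w+\gamma w^2-K$. Then $\varphi\le\psi$ and $1\le\varphi'\le3$, and $r:=\varphi(v)=\psi(v)<1$.

Choose $a$ as in Proposition 5.5. On configurations of type 1 in that proposition, $\varphi\circ\mathit{val}\ge r+a$. Consider a configuration of type 2, with value $w>v-b$. The average of $\varphi\circ\mathit{val}$ over its successors is $\varphi(w)+\gamma\,\mathrm{Var}$, where $\mathrm{Var}$ is the variance of their values.

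- If $w\ge v+a/2$, this average is at least $r+a/2$.
- Otherwise it is at least $r-3b+\gamma p_{\min}a^2/4$, where $p_{\min}$ is the least probability of a rule.

Fix $b$ so small that the last bound exceeds $r$. By $(*)$ and the first two operations, there are $\ell\in\mathcal L$ and a rational $r'\in(r,1)$ such that $R=\{\ell\ge r'\}$ contains all configurations of both types.

Take the certificate of $\Delta_R$ from Proposition 5.5, and choose $m$ with $r'(1-\rho^m)>r$. For some $w'<v$, all configurations of value at least $w'$ have depth at least $m$. The third operation now gives $\psi(v)>r$, a contradiction. ∎

## 7. Proofs of Section 5

### 7.1. A Proof of Proposition 5.5

This proof uses neither induction on the index nor Proposition 5.4.

**Choice of $a$.** For all sufficiently small $a>0$, the following hold.

- **(A1)** If $f_X(v)\ne v$, then $|f_X(v)-v|>a$.
- **(A2)** If $X$ is a chance symbol, $f_X(t)\ge v$, and some successor has $f_Y(t)<v$, then some successor has $f_{Y'}(t)>v+a$.

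The first is clear. If the second fails for arbitrarily small $a$, there are fixed $X,Y$ and counterexamples $t_n\to t^*$ with $a_n\to0$. At $t^*$, all successor functions are at most $v$ and their average is at least $v$. So they all equal $v$. Since $f_Y(t_n)<v$, monotonicity gives $t_n<t^*$. Then all successor functions are at most $v$ at $t_n$, one of them strictly. This contradicts $f_X(t_n)\ge v$.

**The weights.** For a state $p$ of the automaton for $R$, let $t_p$ be the supremum of the values of the configurations leading to $p$, with $\sup\emptyset=0$. For the states below nonterminals, continuity gives $f_Z(t_p)\le t_{pZ}$. The hypotheses on $R$ give:

- **(A3)** The pair $(X,p)$ is a winning terminal of $\Delta_R$ if $f_X(t_p)>v+a$. The same holds if $X$ is a chance symbol, $f_X(t_p)\ge v$, and some successor has $f_Y(t_p)>v+a$.

Choose $c\in(0,v]$ such that each of the finitely many numbers $t_p$ and $f_X(t_p)$ that is below $v$ is at most $v-c$. Call $X$ *flat* if $f_X(t)\ge v$ for some $t<v$. Choose $0<s\le c/2$ so small that:

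- every flat $X$ has $f_X(v-s)\ge v$;
- every $f_X$ that fixes both $v$ and a smaller point is the identity on $[v-s,v]$.

For $X$ with $f_X(v)\ge v$, put
$$\kappa(X)=\inf_{0<r\le s}\frac{\max\{0,\,v-f_X(v-r)\}}{r}\in[0,1].$$

A *witness* for $(X,p)$ is a number $\tau\in[0,t_p]$ outside $[v,v+a]$ with $f_X(\tau)\ge v$. Define
$$q(X,p)=\begin{cases}0&\text{if $(X,p)$ is a winning terminal or has a witness},\\ (1+\kappa(X))/2&\text{otherwise, if } f_X(t_p)\ge v,\\ \infty&\text{otherwise.}\end{cases}$$

In the middle case, $t_p\in[v,v+a]$ and $X$ is not flat, so $f_X(v)=v$ by (A1). Such a pair is neutral iff $f_X$ is the identity on $[v-s,v]$. We also have
$$q(Y,p')\le(1+\kappa(Y))/2\qquad\text{whenever } t_{p'}\ge v\text{ and }f_Y(v)\ge v.\tag{1}$$

**The map $q$ is a weighting.** First let the nonterminal $(X,p)$ have a witness $\tau$.

- It is not a pop symbol. Otherwise $\tau=f_X(\tau)\ge v$, so $\tau>v+a$, and (A3) applies.
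- At a choice of $\Box$, some successor has the witness $\tau$. At a choice of $\Diamond$, all successors have it. At a chance symbol, all have it by (A2) and (A3).
- For $X\to YZ$, put $\tau'=f_Z(\tau)$. If $\tau'\notin[v,v+a]$, then $\tau'$ is a witness for $(Y,pZ)$. Otherwise $\tau$ is a witness for $(Z,p)$, and $(Y,pZ)$ has finite weight. In both cases the product of the weights is 0.

Next let $(X,p)$ fall under the middle case. We use (1) throughout.

- A pop symbol has $\kappa=1$.
- At a choice of $\Diamond$, all successors have $f_Y\ge f_X$, hence $\kappa(Y)\le\kappa(X)$.
- At a choice of $\Box$, a successor with $f_Y(v)<v$ has $f_Y(v)\le f_Y(t_p)\le v-c$ by (A1). So it does not attain the maximum anywhere on $[v-s,v]$. Hence $\kappa(X)$ is the least $\kappa(Y)$ among the other successors.
- At a chance symbol, (A2) and (A3) give $f_Y(v)=v$ for all successors. So $\kappa(X)$ is at least the average of the $\kappa(Y)$.
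- Let $X\to YZ$. If $f_Z(v)\ne v$, then $f_Z(v)$ is a witness for $(Y,pZ)$ by (A1). Otherwise $f_Y(v)=f_Z(v)=v$, and composition gives $\kappa(X)\ge\kappa(Y)\kappa(Z)$. Now use $\frac{1+xy}2\ge\frac{1+x}2\cdot\frac{1+y}2$ for $x,y\in[0,1]$.

**Small depth implies small value.** Call an annotated word $(X_1,p_1)\cdots(X_n,p_n)$ *admissible* for a payoff $\tau$ if $f_{X_{i+1}\cdots X_n}(\tau)\le t_{p_i}$ for all $i$. Moves preserve admissibility, and annotated configurations are admissible for $\tau=0$. The *true value* of the word is $f_{X_1\cdots X_n}(\tau)$.

Let $h(t)$ be the maximum of $t$ and all $f_X(t)$ such that some $(X,p)$ is a shield. Shields are not flat, so $h(t)<v$ for $t<v$. Define $c_m\in(0,s]$ by $v-c_m=h^m(v-s)$.

An admissible word with a pit on top has true value at most $v-c$. Neutral symbols act as the identity on $[v-s,v]$. We obtain:

- **(A4)** An admissible word has true value at most $v-c_m$ if its first anchor or pit is a pit with at most $m$ shields above it. The same holds if it contains no anchor, no pit and at most $m$ shields, and $\tau\le v-s$.

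This proves the inequality in the proposition.

To verify (C1) and (C2), we let $\Diamond$ copy into $\Delta$ a nearly optimal strategy from an auxiliary game. When the auxiliary play stops, or $\Box$ uses a deleted rule, he switches to nearly optimal play in $\Delta$.

**Condition (C2).** Let $(X,p)$ be a nonterminal anchor, and suppose that $f^M_{(X,p),0}(0)=0$. Choose a witness $\tau\in\{t_p,v-s\}$. Then $\tau\le v-s$ or $\tau=t_p>v+a$. With probability arbitrarily close to 1, player $\Diamond$ can force a lost infinite play, a stop at depth less than $M$, or an empty stack.

If $\tau\le v-s$, each outcome is worth at most $v-c_M$ by (A4). If $\tau>v+a$, the lowest symbol always has annotation $p$. It is therefore an anchor or a pit, and by (A3) it is never popped. So (A4) applies again. In both cases $f_X(\tau)\le v-c_M$, a contradiction.

Let $(X,p)$ be a shield, and suppose that $f^M_{(X,p),M}(0)=0$. Use the payoff $\tau=v-c_M$. A stop at depth less than $M$ is now caused by a pit within the word, so it is worth at most $\tau$ by (A4). An empty stack is worth $\tau$. Thus $f_X(\tau)\le\tau$, and $f_X$ has a fixed point below $v$. By the choice of $s$, the pair is neutral, a contradiction.

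**Condition (C1).** Suppose that $(X,p)$ is $\Diamond$-progressive in $E_q$.

Assume first that it is neutral. For large $n$, from $(X,p)^n$ player $\Diamond$ forces a lost infinite play of $E_q$ with probability close to 1. This word is admissible for $\tau=v$. Only neutral symbols are rewritten in this play, so a deleted rule leads to a pit, which is worth at most $v-c$. Hence $f_{X^n}(v)<v$ for large $n$. This contradicts $f_X(v)=v$.

Assume now that it is a shield. A play of $E_q$ from $(X,p)$ never empties the stack. So its function in $E_q$ is constant, and hence is 0. Use the payoff $\tau=v-r$, where $0<r\le s$. Every nonterminal on top is either neutral, or is a shield of weight $q(X,p)$ with only neutral symbols below it.

A deleted rule therefore leads either to a pit, worth at most $v-c\le v-2r$, or to a symbol $Y$ with $\kappa(Y)>\kappa(X)$ above neutral symbols, worth at most $v-\kappa(Y)r$. Let $\kappa'$ be the minimum of 2 and all $\kappa(Y)>\kappa(X)$. We obtain $f_X(v-r)\le v-\kappa'r$ for all $r\le s$. So $\kappa(X)\ge\kappa'$, a contradiction.

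Finally, let $v=1$ and $R=\emptyset$, and use a one-state automaton, so that $t_p=1$. Safe symbols get finite weight, and sure symbols have the witness 0. A progressive symbol is not the identity on $[1-s,1]$, so it is not neutral. ∎

### 7.2. A Proof of Proposition 5.4

We use induction on the index $k$. For $k=0$ the statement is immediate. Let $k\ge1$, and let $q$ be a certificate.

By (C1), there is $c>0$ with $f_X(c)\ge c$ for all symbols of $E_q$. So all configurations of $E_q$ ending with $\top$ have value at least $c$. By Lemma 2.1, player $\Box$ wins $E_q$ almost surely from each $X\top$.

She can follow such a strategy in $\Delta$ from any configuration with top $X$. We call this a *run of $E_q$*. It never uses a weight-increasing move of $\Box$. If it is infinite, it is almost surely won. Otherwise it ends by popping $X$, or by exposing a replaced symbol, a special symbol, or a symbol of priority $d$.

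**Lemma 7.1.** *For every $M$ there is $c>0$ such that $\mathit{val}_M(\alpha)\ge c$ whenever $\mathit{depth}(\alpha)>M$.*

*Proof.* Let $c$ be the least of the positive numbers in (C2). Raising the annotation can only help $\Box$. So in $G_M$, an anchor on top is worth at least $c$, and so is a shield on top with annotation $M$.

We claim that $f^M_{X,M}(c)\ge c$ for neutral $X$. Follow a run of $E_q$. All symbols on the stack have finite weight, so all annotations equal $M$. The run can end as follows.

- Popping $X$ pays $c$.
- A symbol of priority $d$ wins.
- A replaced symbol is an anchor or a shield with annotation $M$.
- A special symbol leads in one step to an anchor, or to a shield with annotation $M$.

This proves the claim. A configuration of depth greater than $M$ consists of neutral symbols with annotation $M$, followed by an anchor or by a shield with annotation $M$. The lemma follows from Lemma 4.2. ∎

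**Lemma 7.2.** *For every $M$, we have $\lim_{m\to\infty}\inf\{\mathit{val}_M(\alpha)\mid\mathit{depth}(\alpha)\ge m\}=1$.*

*Proof.* The infimum is nondecreasing in $m$. Suppose that its limit is $v<1$. We apply Proposition 5.5 to the dual of $G_M$, at level $1-v$. Let $a$ be as required there. Choose $m>M$ such that depth at least $m-1$ implies $\mathit{val}_M\ge v-a$.

Let $R$ consist of all configurations of $G_M$ except the annotations of configurations of depth at least $m$. A chance move decreases the depth by at most 1. So $R$ satisfies both hypotheses of the proposition.

The dual game has index $k-1$. By the induction hypothesis, the resulting certificate is sound. Hence, for each $\eta>0$, there is $\delta>0$ with the following property. From any configuration with $\mathit{val}_M<v+\delta$, player $\Diamond$ can win $G_M$ or reach $R$ with probability at least $1-\eta$.

On annotated configurations, this objective is exactly that of winning $G_m$. By the definition of $v$, there are configurations of arbitrarily large depth with $\mathit{val}_M<v+\delta$. They have $\mathit{val}_m\le\eta$. Since $\eta$ is arbitrary, this contradicts Lemma 7.1 for $m$. ∎

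**Lemma 7.3.** *For all $\alpha$ and $m$, player $\Box$ can ensure, with probability at least $1-\mathit{risk}(\alpha)$, that she wins or reaches depth at least $m$.*

*Proof.* She stops when the depth is at least $m$, and gives up when a pit is on top. Until then she performs runs of $E_q$, each started at the current top. If a run ends at a special symbol or at priority $d$, she makes one more step before starting the next run. If that step is her choice, she takes a successor of least weight.

The risk is a supermartingale, and equals 1 when a pit is on top. So she gives up with probability at most $\mathit{risk}(\alpha)$.

Consider the plays in which she neither stops nor gives up. On these the risk takes only finitely many values, all positive. So it is almost surely eventually constant. A step that preserves a positive risk cannot decrease the depth. Hence the depth is eventually constant too.

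From then on, no replaced symbol is created, since that changes the risk. No special symbol is rewritten, since that changes the risk or increases the depth. If there is a last run, it is almost surely won. Otherwise, all late runs end by popping their initial symbol or at priority $d$. Runs of the first kind shorten the stack, so they cannot form an infinite consecutive sequence. Thus $d$ occurs infinitely often, and the play is won. ∎

Now fix $\varepsilon>0$. For $i\ge1$, choose $M_i$ with $\rho^{M_i}\le\varepsilon2^{-i}$. By Lemma 7.2, choose $m_i$ such that $\mathit{val}_{M_i}>1-\varepsilon2^{-i}$ at depth at least $m_i$. In stage $i$, player $\Box$ proceeds as follows.

1. She applies Lemma 7.3 to reach depth at least $m_i$.
2. She follows a strategy that wins $G_{M_i}$ with probability greater than $1-\varepsilon2^{-i}$.
3. If that play stops at priority $d$, she makes one step that does not increase the expected risk, and starts stage $i+1$.

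Step 1 fails with probability at most $\mathit{risk}(\alpha)$ in the first stage, and at most $\rho^{M_i}$ in stage $i+1$. So the total probability of a failure is at most $\mathit{risk}(\alpha)+2\varepsilon$. Without a failure, either the play is won within some stage, or there are infinitely many stages and $d$ occurs infinitely often. ∎

### 7.3. A Proof of Proposition 5.6

We construct a game $\mathcal A$, independent of $M$, in which a counter records the depth of a discarded part of the stack.

Its vertices are words ending with $\bot$ or with a marked copy $\hat X$ of an anchor. In addition, it has an increment hub $\mathit{inc}_X$ and a reset hub $\mathit{res}_X$ for each anchor $X$. Hubs have least priority. A pit on top loses. Any other top that is a winning terminal or has priority $d$ wins, whether it is marked or not. The remaining moves are as follows.

- Unmarked symbols behave as in $\Delta$, except that a rule $X\to YZ$ with a pit $Z$ discards the stack and leads to $\mathit{res}_Y$. Here $Y$ is an anchor by Definition 5.1.
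- From $\hat X$, a choice rule $X\to Y$ leads to $\hat Y$ if $Y$ is an anchor, and to a loss otherwise.
- From $\hat X$, a rule $X\to YZ$ leads to $Y\hat Z$ if $Z$ is an anchor. Otherwise $Y$ is an anchor, and the rule leads to $\hat Y$, $\mathit{inc}_Y$ or $\mathit{res}_Y$, according to whether $Z$ is neutral, a shield or a pit.
- The hub $\mathit{res}_Y$ leads to $\hat Y$. At $\mathit{inc}_Y$, player $\Diamond$ chooses between $\hat Y$ and $Y\bot$. The latter move is called a *release*.

The test of (C2) for an anchor $X$ corresponds to starting at $\mathit{res}_X$. The test for a shield $X$ corresponds to starting at a fresh plain hub that leads to $X\bot$. Let $\mathcal A_M$ be this game with the additional requirement, for $\Diamond$, that the counter never exceeds $M$.

A play of $\mathcal A$ corresponds move by move to a play of $\Delta$, apart from the steps at hubs. With counter value $j$, a vertex $\gamma\hat Y$ stands for a configuration $\gamma Y\beta$ with $\mathit{depth}(\beta)=j$. After a release, $\gamma\bot$ stands for $\gamma\beta$ with $\mathit{depth}(\beta)=j$. In the test for a shield, the initial $\bot$ stands for a stack of sufficient depth whose exposure loses. All symbols of $\gamma$ below the top have finite weight.

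*If $\Diamond$ has value 1 for a test in $G_M$, then he has value 1 in $\mathcal A_M$.* He copies his strategy and releases exactly when the counter reaches $M$. The counter never exceeds $M$. As long as the play of $\mathcal A$ continues, the corresponding configuration has depth at least $M$. So a play won by $\Box$ in $\mathcal A_M$ is also won by her in $G_M$.

*If $\Diamond$ has value 1 in $\mathcal A_M$, then he has value 1 for the test in $G_{M+2}$.* Again he copies his strategy. Suppose that $\mathcal A$ stops with a loss while the counter is at most $M$. Then a pit is on top, or a marked anchor has been rewritten to a non-anchor, or the stack represented by $\bot$ has been exposed. In each case, the corresponding configuration has depth at most $M+1$, or the initial symbol has been popped. Both outcomes lose in $G_{M+2}$. Infinite plays have the same winner in both games. Finally, if $G_{M+2}$ stops with a win, then so does $\mathcal A$.

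Apply Theorem 3.1 to the dual of $\mathcal A$. It has at most $2|\Gamma|+1$ hubs, and its priorities can be shifted into $\{1,\dots,D\}$ for an even $D\le k+1$. If (C2) fails for some $M$, then $\Diamond$ has value 1 in $\mathcal A_M$, hence in $\mathcal A_{M^*-2}$, and hence for the test in $G_{M^*}$. So (C2) fails for $M^*$. ∎

## 8. Conclusions

Stochastic BPA games admit both qualitative analysis and value approximation for all parity objectives defined by regular properties of the stack. By the undecidability results of [11], one can add neither control states nor an automaton that reads the history of the play.

We have not determined the exact complexity. For a fixed number of priorities, there is a gap between our polynomial-space bound and the $\mathbf{NP}\cap\mathbf{coNP}$ bound for almost-sure reachability in [3]. The proof of Theorem 6.1 gives no bound on the running time, and it does not compare the value exactly with a threshold strictly between 0 and 1. It would also be interesting to extend the results to Muller objectives, whose usual reduction to parity introduces control states.
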